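\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\ex{\mathrm{ex}}
\newcommand\cN{\mathcal N}

\title{Stability from partial symmetrization in generalized Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a complete $k$-partite graph with $2\le k\le r$. Gerbner and Hama Karim proved that a $K_{r+1}$-free graph with almost the maximum number of copies of $H$ is close to a complete $r$-partite graph. We give a short, self-contained proof. We symmetrize vertex weights, but require every vertex to keep a fixed fraction of its initial weight. The remaining weight gathers on an $r$-clique, and this clique determines the required partition of the original graph. We also give short proofs of their two companion theorems, on forbidding a large clique or a long odd cycle.
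\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{turan}, no $K_{r+1}$-free graph on $n$ vertices has more edges than the balanced complete $r$-partite graph $T(n,r)$. In \textit{generalized Tur\'an problems} \cite{alon}, the role of the edge is taken by a fixed graph $H$. We write $\cN(H,G)$ for the number of copies of $H$ in $G$, and $\ex(n,H,F)$ for its maximum over $F$-free graphs $G$ on $n$ vertices. Throughout, $H$ has $h$ vertices and at least one edge.

Zykov \cite{zykov} determined $\ex(n,K_k,K_{r+1})$ by \textit{symmetrization}, that is, by repeatedly turning a vertex into a twin of one of its non-neighbors. With the same operation, Gy\H ori, Pach and Simonovits \cite{gyps} showed that some complete $r$-partite graph attains $\ex(n,H,K_{r+1})$ whenever $H$ is complete multipartite.

We are interested in graphs that are nearly extremal. Let $\chi(H)<\chi(F)=r+1$. Following Gerbner \cite{gerb}, we call $H$ \textit{weakly $F$-Tur\'an-stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property for all large $n$. Every $n$-vertex $F$-free graph $G$ with $\cN(H,G)\ge\ex(n,H,F)-\delta n^h$ can be made complete $r$-partite by adding and deleting at most $\varepsilon n^2$ edges. If the resulting graph can always be $T(n,r)$, then $H$ is \textit{$F$-Tur\'an-stable}. Ma and Qiu \cite{mq} proved this for cliques $H$. Our main purpose is to give a simple proof of the following theorem.

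\begin{theorem}[Gerbner and Hama Karim \cite{ghk}]\label{multi}
If $2\le k\le r$, then every complete $k$-partite graph $H$ is weakly $K_{r+1}$-Tur\'an-stable.
\end{theorem}

The difficulty is that symmetrization may change most of the edges, so its outcome says little about the initial graph. The proof in \cite{ghk} stops the process at the last graph that is far from being complete $r$-partite, and reaches a contradiction by a case analysis of the atypical vertices of that graph. Related reductions to a local problem appear in \cite{ny,lpss}. Chen and Liu \cite{cl} gave another proof, together with a minimum degree version and an extension to hypergraphs. It rests on a general stability theorem that they develop from the vertex-extendability method of Liu, Mubayi and Reiher \cite{lmr}.

Our proof leaves the graph unchanged and moves vertex weights instead, as Motzkin and Straus \cite{ms} did. The one new ingredient is that no weight may fall below $t/n$, where $t>0$ is a constant. The rest of the weight gathers on an $r$-clique, and we partition the vertices according to a non-neighbor in this clique. Since $t$ is small, the edges inside the parts weigh much less than the edges missing between the parts. Since $t$ is positive, a bound on the weight of these pairs is also a bound on their number. No earlier extremal result is needed, not even Tur\'an's theorem.

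There are two further theorems in \cite{ghk}. They are the following statements, proved there for $r\ge300h^9$ and for $k>(2h)^{h+1}$, respectively.

\begin{theorem}\label{event}
If $r\ge 2h^5$, then $H$ is $K_{r+1}$-Tur\'an-stable.
\end{theorem}

\begin{theorem}\label{cycles}
If $H$ is bipartite and $k\ge 2^{h-1}$, then $H$ is weakly $C_{2k+1}$-Tur\'an-stable.
\end{theorem}

For these two we keep the outlines used in \cite{ghk} and shorten the steps. The outline for Theorem \ref{event} goes back to Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{mnnrw}. Better thresholds for that theorem are known by longer arguments: Wang, Kang and Zhao \cite{wkz} obtained $r\ge168e(H)$, and Yang \cite{yang} obtained $r\ge4h^3+11h^2$. Our proof of Theorem \ref{cycles} dispenses with the removal lemma and with symmetrization.

Section \ref{sec2} contains the whole proof of Theorem \ref{multi}. The other two theorems are treated in Sections \ref{sec3} and \ref{sec4}, and Section \ref{sec5} contains some remarks.

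\section{Proof of Theorem \ref{multi}}\label{sec2}

A \textit{weighting} of a graph $G$ is a probability distribution $x$ on $V(G)$. For a set $U$ of vertices let $x(U)=\sum_{u\in U}x_u$, and for a set $E$ of pairs let $w(E)=\sum_{uv\in E}x_ux_v$. Map the vertices of $H$ to $V(G)$ independently according to $x$, and let $p(G,x)$ be the probability that this random map is a \textit{homomorphism}, i.e., takes edges to edges. For the uniform weighting we write $p(G)$. If $H$ has $a(H)$ automorphisms, then
\begin{equation}\label{count}
p(G)n^h=a(H)\cN(H,G)+O(n^{h-1}).
\end{equation}
Let $\lambda_s=\max_x p(K_s,x)$. Adding up the weights in each part shows that $p(G,x)\le\lambda_s$ whenever $G$ is $s$-partite.

We begin with the symmetrization step. The convexity in its proof is the weighted form of the observation behind \cite{gyps}.

\begin{lemma}\label{floor}
Let $H$ be complete multipartite and $0<t<1$. Every $n$-vertex graph $G$ has a weighting $x$ and a clique $K$ such that $p(G,x)\ge p(G)$, all weights are at least $t/n$, and $x(V(G)\setminus K)\le t$.
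\end{lemma}

\begin{proof}
Maximize $p(G,x)$ over the weightings with all weights at least $t/n$. These include the uniform one. Among the maximizers, choose one for which $K=\{v:x_v>t/n\}$ is smallest. It remains to show that $K$ is a clique.

Suppose that $u,v\in K$ are distinct and non-adjacent. Group the homomorphisms by the set $S$ of vertices mapped into $\{u,v\}$ and by their restriction to $V(H)\setminus S$. The set $S$ is independent, so all its vertices have the same neighborhood in $H$. Hence within a group they have the same set $A\subseteq\{u,v\}$ of possible images, and they choose from it independently. The group thus contributes $c\cdot x(A)^{|S|}$ to $p(G,x)$, where $c\ge0$ does not depend on $x_u$ or $x_v$. It follows that $p(G,x)$ is convex in $(x_u,x_v)$. We can therefore shift weight between $u$ and $v$ so that one of them has weight $t/n$, without decreasing $p(G,x)$. This contradicts the choice of $K$.
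\end{proof}

The next two lemmas hold for every $H$ with $\chi(H)\le r$. The first one uses the splitting of a part, as does \cite[Lemma 2.1]{ghk}.

\begin{lemma}\label{gap}
We have $\lambda_{r-1}<\lambda_r$.
\end{lemma}

\begin{proof}
As $\lambda_r>0$, we may assume $\lambda_{r-1}>0$. Take an optimal weighting of $r-1$ colors, a proper coloring of $H$ that has positive probability, and an edge $ab$ of $H$. Split the color of $a$ into two colors of half its weight. The $r$-colorings that are proper after merging the two halves have total probability $\lambda_{r-1}$. We get a further proper coloring of positive probability by giving the first half to the color class of $a$ and recoloring $b$ with the second half.
\end{proof}

Given a complete $r$-partite graph $T$ on $V(G)$, we denote by $M=E(T)\setminus E(G)$ the set of missing edges, and by $I=E(G)\setminus E(T)$ the set of edges inside the parts.

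\begin{lemma}\label{compare}
If each part of $T$ has weight at least $\gamma>0$, then
\[p(T,x)-p(G,x)\ge\gamma^{h-2}w(M)-h^2w(I).\]
\end{lemma}

\begin{proof}
If the random map is a homomorphism to $G$ but not to $T$, then it takes some edge into $I$. This has probability at most $2e(H)w(I)\le h^2w(I)$.

Now fix an edge $ab$ of $H$. For each $uv\in M$, color $H$ properly with the parts of $T$, permuting the colors so that $a$ gets the part of $u$ and $b$ gets the part of $v$. With probability at least $\gamma^{h-2}x_ux_v$, the random map takes $a$ to $u$, $b$ to $v$, and every other vertex into its assigned part. It is then a homomorphism to $T$ but not to $G$. These events are disjoint for different pairs $uv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Let
\[\gamma=\frac{\lambda_r-\lambda_{r-1}}{4h},\qquad t=\frac{\gamma^{h-1}}{2h^2}.\]
Then $0<t\le\gamma<1$ by Lemma \ref{gap}. Let $G$ be an $n$-vertex $K_{r+1}$-free graph with $p(G)\ge\lambda_r-\delta$, where $0<\delta<2h\gamma$. We will find a complete $r$-partite graph $T$ on $V(G)$ with
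\begin{equation}\label{goal}
|M|+|I|\le\frac{4\delta}{t^2\gamma^{h-2}}\,n^2.
\end{equation}
This suffices. Indeed, a complete $r$-partite graph with optimal part ratios shows that $a(H)\ex(n,H,K_{r+1})\ge(\lambda_r-o(1))n^h$. By \eqref{count}, for large $n$ our assumption on $p(G)$ holds whenever $\cN(H,G)\ge\ex(n,H,K_{r+1})-\delta n^h/(2a(H))$.

Take $x$ and $K$ from Lemma \ref{floor}. We claim that $K$ has exactly $r$ vertices $v_1,\dots,v_r$, each of weight at least $\gamma$. Otherwise, since $|K|\le r$, some set of at most $r-1$ vertices has weight at least $1-t-\gamma\ge1-2\gamma$. The random map uses a vertex outside this set with probability at most $2h\gamma$. Hence $p(G,x)\le\lambda_{r-1}+2h\gamma=\lambda_r-2h\gamma<p(G)$, a contradiction.

No vertex is adjacent to all of $K$. Put each vertex $v$ into a part $V_i$ such that $vv_i\notin E(G)$, and let $T$ be the complete $r$-partite graph with these parts. Necessarily $v_i\in V_i$, so every part has weight at least $\gamma$.

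Let $B$ be the set of vertices outside $K$ with at least two non-neighbors in $K$. Each vertex of $B$ forms a pair of $M$ with a vertex of $K$, so $w(M)\ge\gamma x(B)$. Consider an edge $uv\in I$, say inside $V_i$. Both its ends lie outside $K$, as $v_i$ has no neighbor in $V_i$. At least one of them lies in $B$, as otherwise $u$, $v$ and $K\setminus\{v_i\}$ would form a $K_{r+1}$. Therefore
\[w(I)\le x(B)\,x(V(G)\setminus K)\le\frac t\gamma\,w(M).\]
Lemma \ref{compare} and the bound $p(T,x)\le\lambda_r$ now give
\[\delta\ge p(T,x)-p(G,x)\ge\Bigl(\gamma^{h-2}-\frac{h^2t}{\gamma}\Bigr)w(M)=\frac{\gamma^{h-2}}2\,w(M).\]
Thus $w(M)+w(I)\le2w(M)\le4\delta/\gamma^{h-2}$. Every pair of vertices has weight at least $t^2/n^2$, and \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem \ref{event}}\label{sec3}

In this section and the next, $G$ stands for a sequence of $F$-free graphs whose order $n$ tends to infinity. By averaging, $\ex(n,H,F)/\binom nh$ is non-increasing. So by \eqref{count}, the maximum of $p$ over $n$-vertex $F$-free graphs tends to a limit $\pi$, and $\pi\ge\lambda_r$ if $\chi(F)=r+1$.

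To prove stability, it is enough to show that if $p(G)\to\pi$, then along a subsequence $G$ differs in $o(n^2)$ edges from a graph of the required form. Deleting $o(n)$ vertices or $o(n^2)$ edges of $G$ affects neither the assumption nor the conclusion. Isolated vertices of $H$ do not affect $p$, so we assume that there are none. We use a standard deletion argument.

\begin{lemma}\label{degree}
If $p(G)\to\pi$ and $0<\alpha<\pi$, then we can delete $o(n)$ vertices of $G$ so that the rest has minimum degree at least $\alpha n$.
\end{lemma}

\begin{proof}
Fix $\alpha'$ with $\alpha<\alpha'<\pi$. It suffices to show that only $o(n)$ vertices have degree below $\alpha'n$. Each such vertex is in the image of at most $h\alpha'n^{h-1}$ homomorphisms. Suppose that along a subsequence there are at least $\sigma n$ of them. Deleting $\lfloor\sigma n\rfloor$ of them and counting the remaining homomorphisms, we get
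\[\pi-h\alpha'\sigma\le\pi(1-\sigma)^h=\pi-h\pi\sigma+O(\sigma^2).\]
This is false for every sufficiently small $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{event}]
Let $F=K_{r+1}$ and $p(G)\to\pi$. Put $m=e(H)$ and $\beta=1/(4h^3)$. Since $\pi\ge p(K_r)\ge1-m/r>1-\beta$, Lemma \ref{degree} lets us assume that $G$ has minimum degree at least $(1-\beta)n$.

We take the partition of Erd\H os \cite{erdos} and analyze it as F\"uredi \cite{fur} did. Let $U_1=V(G)$. While $U_i$ is nonempty, pick a vertex $v_i$ of maximum degree in $G[U_i]$, and set $U_{i+1}=U_i\cap N(v_i)$ and $V_i=U_i\setminus U_{i+1}$. Then $|V_i|\le\beta n$. The vertices $v_i$ form a clique, so there are at most $r$ parts. Add empty parts if there are fewer, and let $T$ be the corresponding complete $r$-partite graph. A vertex of $V_i$ has at most $|U_{i+1}|$ neighbors in $U_i$. It therefore has at most as many neighbors in $V_i$ as non-neighbors in $U_{i+1}$. Summing over all vertices gives $2|I|\le|M|$.

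The uniform random map takes a given edge $ab$ of $H$ into $M$ with probability $2|M|/n^2$. The graph $G\cap T$ has minimum degree at least $(1-2\beta)n$. Hence, given the images of $a$ and $b$, all other edges are taken to edges of $G\cap T$ with probability at least $1-2m\beta\ge3/4$. The resulting events are disjoint for different edges $ab$, so
\[p(T)-p(G)\ge\frac{2m}{n^2}\Bigl(\frac34|M|-|I|\Bigr)\ge\frac{m|M|}{2n^2}.\]
As $p(T)\le\pi+o(1)$, we obtain $|M|+|I|=o(n^2)$ and $p(T)\to\pi$.

It remains to see that $T$ is almost balanced. Pass to a subsequence with $|V_i|/n\to y_i$ for all $i$. Then $y_i\le\beta$, and $y$ maximizes $p(K_r,\cdot)$. We show that $y_1=y_2$; the same argument applies to any two indices. The function
\[f(s)=p\bigl(K_r,(s,\,y_1+y_2-s,\,y_3,\dots,y_r)\bigr),\qquad 0\le s\le y_1+y_2,\]
is symmetric about the midpoint and is largest at $s=y_1$, so it is enough to prove $f''<0$. By the product rule,
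\[f''(s)=\sum_{(a,b)}\mathbb E\,[X_{11}-X_{12}-X_{21}+X_{22}].\]
Here $(a,b)$ runs over the ordered pairs of distinct vertices of $H$, the other vertices are colored randomly, and $X_{ij}$ is the indicator that giving the colors $i,j$ to $a,b$ completes a proper coloring.

The expression in brackets is always at most $2$. With probability at least $1-2h\beta$, none of the other vertices gets color $1$ or $2$, and then the expression is at most $0$. If moreover $ab\in E(H)$ and $H-a-b$ is properly colored, it equals $-2$. For an edge $ab$ this happens with probability at least $1-2h\beta-m\beta\ge1/2$. Hence $f''(s)\le4h^3\beta-2m=1-2m<0$.
\end{proof}

\section{Proof of Theorem \ref{cycles}}\label{sec4}

We use the theorem of K\H ov\'ari, S\'os and Tur\'an \cite{kst}: for fixed $s$, an $n$-vertex $K_{s,s}$-free graph has $O(n^{2-1/s})$ edges.

\begin{proof}[Proof of Theorem \ref{cycles}]
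Let $F=C_{2k+1}$ and $p(G)\to\pi$. An edge that lies on a cycle of length $2j+1$ with $j<k$ is in no copy of $K_{2k,2k}$. Indeed, each side of such a copy would have at least $2k-2j$ vertices off the cycle. We could then replace the edge by a path of length $2(k-j)+1$ and obtain a $C_{2k+1}$. So the edges on these short odd cycles form a $K_{2k,2k}$-free graph. We delete these $o(n^2)$ edges, after which every odd cycle has length at least $2k+3$. Since $\pi\ge p(K_2)\ge2^{1-h}>1/(k+1)$, by Lemma \ref{degree} we may also assume that $G$ has minimum degree at least $n/(k+1)$.

Now $G$ is bipartite, by the following well-known argument for the odd cycle case of the Andr\'asfai--Erd\H os--S\'os theorem \cite{aes}. Suppose that a shortest odd cycle has length $\ell$. It has no chord. If a vertex outside it had three neighbors on it, these would cut it into three arcs of length at least $2$, and an arc of odd length would yield a shorter odd cycle. So every vertex has at most two neighbors on the cycle. Summing the degrees along the cycle gives $\ell n/(k+1)\le2n$, contradicting $\ell\ge2k+3$.

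By the minimum degree, both sides of $G$ have at least $n/(k+1)$ vertices. Let $T$ be the complete bipartite graph with these sides. Then $I=\emptyset$, and Lemma \ref{compare} with uniform weights gives
\[(k+1)^{2-h}\,|M|/n^2\le p(T)-p(G)\le o(1).\]
Hence $|M|=o(n^2)$.
\end{proof}

\section{Concluding remarks}\label{sec5}

The constant $t$ depends only on $H$ and $r$. For this reason \eqref{goal} gives the linear relation between $\varepsilon$ and $\delta$ noted in \cite{ghk}, with a constant that is explicit in $h$ and $\lambda_r-\lambda_{r-1}$. The linear order is best possible, since deleting $\varepsilon n^2$ edges decreases $p(G)$ by at most $h^2\varepsilon$. We have made no effort to optimize the constant.

The assumption that $H$ is complete multipartite enters only through Lemma \ref{floor}. Thus any $H$ with $\chi(H)\le r$ is weakly $K_{r+1}$-Tur\'an-stable, provided that the conclusion of that lemma holds for all $K_{r+1}$-free graphs with our value of $t$.

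\end{document}
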